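\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{defin}[thm]{Definition}
\newcommand{\N}{\mathcal{N}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Takeover in the Open Schelling Ring: the Remaining Regions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the open Schelling ring, agents of two colours, each colour with its own tolerance, are replaced when too few of their neighbours resemble them. Barmpalias, Elwes and Lewis-Pye classified most of the outcomes of this model. They left two regions of parameters undecided, and conjectured that when both colours are intolerant and unhappy agents always leave, the more tolerant colour takes the whole ring.

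We show that both regions are divided by a new tipping point, given by an explicit minimisation problem. On one side the ring is static. On the other, a colour takes over although its rival has exponentially more places from which to start. For unequal tolerances we prove the conjecture under the incremental dynamic, and show that under the synchronous dynamic it fails outside the range already known. This completes the phase diagrams of the selective and incremental dynamics away from their boundaries.
\end{abstract}

\section{Introduction}\label{sec:intro}

Schelling \cite{S} introduced his spatial model to show how local preferences can produce segregation on a large scale. Its rigorous study without added noise was taken up by Brandt, Immorlica, Kamath and Kleinberg \cite{BK}, for agents who swap places on a ring. Barmpalias, Elwes and Lewis-Pye \cite{BEL} then considered an \emph{open} ring, in which agents are replaced one at a time and the two groups may differ both in number and in tolerance. They found tipping points between takeover by one group and a ring in which almost nothing happens. Our purpose is to fill in the regions which their classification omits.

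Later work has treated minorities in the closed ring \cite{BELm}, higher dimensions \cite{BELd,OF}, and scaling limits \cite{HS}. There is also an older literature, since with equal tolerances the open model (under the incremental dynamic below) is the threshold voter model. Durrett and Steif \cite{DS} located its transition between staticity and segregation, and Durrett \cite{D92} showed that sufficiently intolerant colours coexist on the infinite lattice. We know of no earlier answer to the questions treated here.

The model has parameters $n,w\in\mathbb N$ and a \emph{scenario} $(\rho,\tau_g,\tau_r)\in(0,1)^3$. The nodes are the integers mod $n$. Initially they are coloured independently, green with probability $\rho$ and red otherwise. Put $N=2w+1$ and $\N(x)=[x-w,x+w]$; the \emph{neighbours} of $x$ are the other nodes of $\N(x)$. A green node $x$ is \emph{happy} if $\N(x)$ contains at least $\tau_gN$ green nodes, and a red node if it contains at least $\tau_rN$ red nodes. An unhappy node is \emph{hopeful} if it would be happy with the other colour. There are three dynamics.
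\begin{itemize}
\item \emph{Selective}: at each step a uniformly chosen hopeful node changes colour.
\item \emph{Incremental}: at each step a uniformly chosen unhappy node changes colour.
\item \emph{Synchronous}: at each step all unhappy nodes change colour.
\end{itemize}
The process \emph{finishes} when no change is possible. As in \cite{BEL}, we fix the scenario, take $w$ large, and then take $n$ large compared with $w$, writing $n\gg w\gg0$. An event holds \emph{with high probability} if, for every $\eps>0$, its probability exceeds $1-\eps$ for all $n\gg w\gg0$.

A scenario is \emph{static almost everywhere} if with high probability a given node never changes colour. Green \emph{takes over almost everywhere} if with high probability a given node is green in the finished ring, and \emph{takes over totally} if with high probability all nodes are.

We first consider the following situation:
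\begin{quote}
$(\ast)$ Either $\tau_g,\tau_r<\frac12$ and the dynamic is any of the three, or $\tau_g,\tau_r>\frac12$ and the dynamic is selective.
\end{quote}
The two cases can be treated together by setting
\[
a=\min\{\tau_g,1-\tau_r\},\quad b=\max\{\tau_g,1-\tau_r\},\quad
D(x)=x\ln\frac x\rho+(1-x)\ln\frac{1-x}{1-\rho},
\]
so that $a<\frac12<b$. In this notation, the scenarios called \emph{red dominating} in \cite{BEL} are those with $D(a)<D(b)$, and the \emph{green dominating} ones are those with $D(a)>D(b)$. The threshold $\mu_g^\rho$ of \cite{BEL} is $\frac12$ if $\rho\le\frac14$. Otherwise it is the zero in $(\frac12,\frac{1+\rho}2)$ of the decreasing function $b\mapsto D(2b-1)-2D(b)$. Hence
\begin{equation}\label{eq:mu}
\tfrac12<b<\mu_g^\rho\quad\Longrightarrow\quad 2b-1<\rho\ \text{ and }\ 2D(b)<D(2b-1).
\end{equation}

When $\frac12<b<\mu^\rho_g$, it is shown in \cite{BEL} that green domination gives green takeover almost everywhere. Red domination gives either red takeover or staticity, provided that $a>\rho/2$. Up to exchanging the colours, and apart from boundary cases, what remains of $(\ast)$ is
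\begin{equation}\label{eq:open}
a\le\rho/2,\qquad \tfrac12<b<\mu_g^\rho,\qquad D(a)<D(b).
\end{equation}
The two cases of $(\ast)$ give Open Questions 1.4 and 1.8 of \cite{BEL} (we use the numbering of the arXiv version). Note that $D(a)<D(b)$ forces $b>\rho$.

To answer these questions, let $\Lambda=\Lambda(\rho,a,b)$ be the minimum of
\[
\Phi=s\,[D(x_1)+D(x_4)+D(x_5)]+(1-s)\,[D(x_2)+D(x_3)]
\]
over all $s,x_1,\dots,x_5\in[0,1]$ satisfying
\begin{equation}\label{eq:constraints}
\begin{aligned}
s(x_1+x_4)+(1-s)(x_2+x_3)&\le2a,\\
\tfrac12s(x_4+x_5)+(1-s)(x_2+x_3)&\le2a,\\
(1-s)x_2&\le2b-1.
\end{aligned}
\end{equation}

\begin{thm}\label{thm:tipping}
Assume $(\ast)$, $a\le\rho/2$ and $\max\{\rho,\frac12\}<b<\mu_g^\rho$.
\begin{enumerate}
\item[(i)] If $2D(b)<\Lambda$, then green takes over almost everywhere.
\item[(ii)] If $2D(b)>\Lambda$, then the scenario is static almost everywhere.
\end{enumerate}
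\end{thm}

Here $D(b)$ is strictly increasing in $b$ and $\Lambda$ is non-increasing, so for given $\rho$ and $a$ at most one value of $b$ is undecided. Both outcomes occur within \eqref{eq:open}.

\begin{coro}\label{cor:both}
Assume $(\ast)$ and \eqref{eq:open}. If $a\ge\rho/3$, the scenario is static almost everywhere, and the constant $\frac13$ cannot be lowered. In each case of $(\ast)$, the region \eqref{eq:open} contains a non-empty open set of scenarios in which green takes over almost everywhere, despite red domination.
\end{coro}

Our other results concern $\tau_g,\tau_r>\frac12$ under the incremental and synchronous dynamics. Conjecture 1.10 of \cite{BEL} says that, under both, green takes over totally if $\tau_g<\tau_r$, while each colour wins with probability tending to $\frac12$ if $\tau_g=\tau_r$. The first assertion was proved there for the synchronous dynamic with $\tau_g<\frac23$ \cite[Proposition 8.1]{BEL}. For the incremental dynamic it was supported by an analysis of a perturbed model.

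\begin{thm}\label{thm:incremental}
Under the incremental dynamic, for every $\rho\in(0,1)$:
\begin{enumerate}
\item[(i)] if $\frac12<\tau_g<\tau_r$, then green takes over totally;
\item[(ii)] if $\frac34<\tau_g=\tau_r$, then for every $\eps>0$ and all $n\gg w\gg0$, each colour takes the whole ring with probability within $\eps$ of $\frac12$.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm:synchronous}
Under the synchronous dynamic, let $\frac12<\tau_g\le\tau_r$. If $\tau_g>\frac23$ or $\tau_g=\tau_r$, then with high probability the process never finishes. Green takes over totally if and only if $\tau_g<\min\{\frac23,\tau_r\}$.
\end{thm}

One part of the conjecture is not settled here: the incremental dynamic with $\frac12<\tau_g=\tau_r\le\frac34$ and $\rho\ne\frac12$. Nor do we treat the other boundary cases, including $2D(b)=\Lambda$.

\subsection{Interpreting the results}

Theorem \ref{thm:tipping} rests on the comparison used in \cite{DS,BEL}, between the frequency of places where a long green run can start and the frequency of intervals which can stop it. The former is about $e^{-2wD(b)}$. By \eqref{eq:mu}, obstacles are rarer than this in the initial configuration, but they can also be \emph{made}, by a cascade of green nodes turning red. Red domination says that many such cascades begin. When $a<\rho/3$, however, most of them stop too soon to be of use. Those which make an obstacle have frequency about $e^{-w\Lambda}$.

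Theorem \ref{thm:incremental} has two regimes. If $\tau_g<\frac34$, a long green run grows, as the heuristic in \cite[Section 8]{BEL} predicts. If $\tau_g>\frac34$, it is a disordered mixture of the colours that spreads, and we must compare the two unlikely ways of escaping from it. We estimate neither. Instead we show that the difference in tolerance keeps two events far apart in a product space, and apply an isoperimetric inequality which does not depend on $n$.

\subsection{When the ring finishes}

The selective dynamic always finishes for large $w$ \cite[Lemma 1.13]{BEL}, and it coincides with the incremental one when $\tau_g,\tau_r<\frac12$. The other facts we need are proved in Appendix \ref{app:finish}.

\begin{lem}\label{lem:finish}
The following hold for large $w$ and all $n\ge N$.
\begin{enumerate}
\item[(i)] If $\tau_g,\tau_r>\frac12$, then only the two monochrome rings have no unhappy node, and the incremental dynamic almost surely reaches one of them.
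\item[(ii)] Under the hypotheses of Theorem \ref{thm:tipping}, with $\tau_g,\tau_r<\frac12$, the synchronous dynamic finishes.
\end{enumerate}
\end{lem}

\section{Cascades and Obstacles: the threshold $\Lambda$}\label{sec:lambda}

We assume the hypotheses of Theorem \ref{thm:tipping}. Write $G(Z)$ for the current number of green nodes in a set $Z$, and $G_0(Z)$ for the initial number. Call a node \emph{mobile} if the dynamic allows it to change colour. In both cases of $(\ast)$, for large $w$ there are integers $A=2aw+O(1)$ and $B=2bw+O(1)$ such that
\begin{itemize}
\item a green node $x$ is mobile exactly when $G(\N(x))<A$;
\item a red node $x$ is mobile exactly when $G(\N(x))\ge B$.
\end{itemize}
Give each node a clock, and let it change colour whenever its clock rings while it is mobile. Independent Poisson clocks of rate $1$ produce the selective and incremental dynamics. Clocks which ring at the positive integers produce the synchronous one.

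We use the standard binomial estimate: if $y|Z|$ is an integer and $y\in[0,1]$, then
\begin{equation}\label{eq:binomial}
(|Z|+1)^{-1}e^{-|Z|D(y)}\le\PP\big(G_0(Z)=y|Z|\big)\le e^{-|Z|D(y)}.
\end{equation}
Let $f:[-2,2]\to[0,1]$ be a step function and let $\eps>0$. The ring \emph{follows $f$ at $v$} with precision $\eps$ if
\[
\Big|G_0([v+xw,v+yw])-w\int_x^yf\Big|\le\eps w\qquad\text{for all }-2\le x\le y\le2.
\]
Cut $[-2,2]$ into finitely many pieces of length less than $\eps/5$ on which $f$ is constant, and prescribe the nearest integer count on each. Then \eqref{eq:binomial} gives
\begin{equation}\label{eq:profile}
\PP(\text{the ring follows $f$ at $v$})\ge\exp\Big(-w\int_{-2}^2D(f)-o(w)\Big).
\end{equation}

We bound the effect of all possible cascades by the peeling procedure familiar from bootstrap percolation.

\begin{defin}
Starting from the set of initially green nodes, repeatedly remove a node $x$ for which $\N(x)$ contains fewer than $A$ remaining nodes, for as long as this is possible. The removed nodes are \emph{peeled}, and the rest form the \emph{core} $C$. An interval $J$ of $w+1$ nodes is \emph{weak} if $|C\cap J|<B-w$.
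\end{defin}

The core is the largest set $C$ of initially green nodes with $|C\cap\N(x)|\ge A$ for all $x\in C$. Its nodes never change colour, since none can be the first to do so. The following estimate is proved in Appendix \ref{app:weak}.

\begin{prop}\label{prop:weak}
A given interval of $w+1$ nodes is weak with probability at most
\[
\exp\big(-w\min\{\Lambda,D(2b-1)\}+o(w)\big).
\]
Moreover, with high probability a given node is not peeled.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:tipping}(i)]
Call a node \emph{settled} if it is green from some time onwards. Core nodes are settled. So is any node whose neighbourhood contains $B$ settled nodes, since it is eventually mobile when red and immobile when green.

By \eqref{eq:mu} we can choose $\lambda$ with $2D(b)<\lambda<\min\{\Lambda,D(2b-1)\}$. Put $b'=b+\eta$ and $\rho'=\rho+\eta$, with $\eta>0$ so small that
\[
b'<1,\qquad 2+\rho'-3b'>0,\qquad 2D(b')+2D(\rho')<\lambda.
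\]
This is possible because $b<\frac{1+\rho}2$. Let $f$ equal $b'$ on $[-1,1]$ and $\rho'$ elsewhere, and suppose that the ring follows $f$ at $v$ with precision $\eps=\eta/2$.

Each node of $[v-2w,v+2w]$ has in its neighbourhood at least $(\rho'-\eps)w\ge A$ initially green nodes of that interval. So all these green nodes lie in the core. Now let $0\le i\le w/2$, put $t=i/w$, and suppose that all nodes at distance less than $i$ from $v$ are settled. Then the number of settled nodes in each of $\N(v\pm i)$ is at least
\[
w\big(2t+(2-3t)b'+t\rho'-2\eps\big)-O(1)\ \ge\ (2b+\eta)w-O(1)\ \ge\ B.
\]
By induction we obtain a run of at least $w$ settled nodes around $v$.

Fix a node $u$ and let $Y=\lceil e^{\lambda w}\rceil$. The interval $[u-Y,u]$ contains at least $Y/(5w)$ disjoint intervals of $4w+1$ nodes. By \eqref{eq:profile} and independence, with high probability the ring follows $f$ at the centre of one of them. By Proposition \ref{prop:weak}, with high probability no interval $[x,x+w]$ with $x\in[u-Y,u]$ is weak. But if $[x-w,x-1]$ is settled and $[x,x+w]$ is not weak, then $\N(x)$ contains $B$ settled nodes. So the settled run extends to $u$.
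\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tipping}(ii)]
Fix a node $u$. By Proposition \ref{prop:weak}, with high probability $u$ is either initially red or in the core. It therefore suffices to show that with high probability $u$ never changes from red to green.

Choose $\lambda$ with $\Lambda<\lambda<2D(b)$. Take a minimiser of $\Phi$, and multiply $x_1,\dots,x_5$ by a number slightly less than $1$. This makes all three inequalities \eqref{eq:constraints} strict while keeping $\Phi<\lambda$. Define an even step function by
\[
\begin{array}{c|cccccc}
|y|&[0,\frac s2)&[\frac s2,\frac12)&[\frac12,1-\frac s2)&[1-\frac s2,1)&[1,1+\frac s2)&[1+\frac s2,2]\\[2pt]\hline
f(y)&x_1&x_2&x_3&x_4&x_5&\rho
\end{array}
\]
Then $\int D(f)=\Phi<\lambda$. For $0\le t\le s/2$, the integral of $f$ over $[t-1,-t]\cup[t,t+1]$ is
\[
(s-2t)x_1+(1-s)(x_2+x_3)+(s-t)x_4+tx_5.
\]
This is affine in $t$, and its values at the two ends are the first two left-hand sides of \eqref{eq:constraints}. So it is less than $2a$ throughout. Also, the integral of $f$ over $\frac s2\le|y|\le\frac12$ is $(1-s)x_2<2b-1$.

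Put $i_0=\lfloor sw/2\rfloor$ and $J_v=[v-\lfloor w/2\rfloor,v+\lceil w/2\rceil]$. If the ring follows $f$ at $v$ with small enough precision, and $w$ is large, we conclude that:
\begin{enumerate}
\item[(a)] for $0\le i\le i_0$, each of $\N(v\pm i)$ contains fewer than $A$ initially green nodes at distance at least $i$ from $v$;
\item[(b)] $J_v$ contains fewer than $B-w$ initially green nodes at distance more than $i_0$ from $v$.
\end{enumerate}
Let $Y=\lceil e^{\lambda w}\rceil$. By \eqref{eq:profile}, with high probability there are such nodes $v_1\in[u-2Y,u-Y]$ and $v_2\in[u+Y,u+2Y]$. We choose them using only the initial configuration. Since $b>\rho$ and $\lambda<2D(b)$, with high probability we also have
\begin{equation}\label{eq:quiet}
G_0(\N(x))<B\quad\text{for all }x\in[u-4Y,u+4Y].
\end{equation}

We claim that with high probability no node of $V=[u-3Y,u+3Y]$ turns green by time $w^2$. By \eqref{eq:quiet}, a node of $[u-4Y,u+4Y]$ can turn green only after a neighbour has done so. A failure of the claim thus requires a sequence of $k=\lfloor Y/w\rfloor$ nodes, starting in $V$ and each a neighbour of the one before, whose clocks ring at strictly decreasing times in $[0,w^2]$. For synchronous clocks this is impossible, as $k>w^2$. For Poisson clocks its probability is at most $(6Y+1)(2w^3)^k/k!$, which tends to $0$. This proves the claim.

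Let $v\in\{v_1,v_2\}$. Wait for the clock at $v$ to ring, then for that at $v+1$, then $v-1$, and so on up to $v\pm i_0$. There are at most $w+1$ waits, each of mean $1$, so with high probability they are over by time $w^2$. By (a) and the claim, each of these nodes in turn becomes red if it was not red already. By (b), both $J_{v_1}$ and $J_{v_2}$ contain fewer than $B-w$ green nodes at time $w^2$.

Now suppose that $x$ is a first node to turn green in the arc from $J_{v_1}$ to $J_{v_2}$ inclusive. If $x\in J_{v_j}$, then just beforehand $G(\N(x))\le G(J_{v_j})+w<B$. Otherwise $\N(x)$ lies within the arc, and $G(\N(x))\le G_0(\N(x))<B$. In neither case is $x$ mobile. So $u$ never turns green.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:both}]
If $a\ge\rho/3$, the choice $s=1$, $x_1=x_4=a$, $x_5=\rho$ satisfies \eqref{eq:constraints}. Hence $\Lambda\le2D(a)<2D(b)$, and the scenario is static almost everywhere.

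Next we show that $\Lambda>2D(a)$ whenever $2b-1<a<\rho/3$. The function $D$ is strictly convex, and decreases to $0$ on $[0,\rho]$. By Jensen's inequality the first constraint gives $\Phi\ge2D(a)$. Equality requires that those of $x_1,\dots,x_4$ with positive weight equal $a$, and that $sD(x_5)=0$. If $s=0$, the third constraint then gives $a\le2b-1$. If $s>0$, then $x_5=\rho$ and the second gives $\rho\le3a$. Both are excluded.

Take $\rho=0.285$, so that $\rho/3=0.095$. To four decimal places,
\[
D(0.5)=0.1022,\quad D(0.095)=0.1089,\quad D(0.51)=0.1116,\quad D(0.02)=0.2558.
\]
In particular $\mu_g^\rho>0.51$. For every $a$ slightly less than $\rho/3$ there is $b_0\in(0.5,0.51)$ with $D(b_0)=D(a)$, and we have just seen that $\Lambda(\rho,a,b_0)>2D(b_0)$. By compactness $\Lambda$ is lower semicontinuous, so $\Lambda>2D(b)$ on a neighbourhood of $(\rho,a,b_0)$. If this neighbourhood is small, its points with $D(b)>D(a)$ form a non-empty open subset of \eqref{eq:open}. Theorem \ref{thm:tipping}(i) applies there, both to $(\tau_g,\tau_r)=(a,1-b)$ and to $(\tau_g,\tau_r)=(b,1-a)$.
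\end{proof}

\section{A Fair Start: the incremental dynamic with $\rho=\frac12$}\label{sec:fair}

From now on $\tau_g,\tau_r>\frac12$. Put
\[
k_g=\lfloor(1-\tau_g)N\rfloor+1,\qquad k_r=\lfloor(1-\tau_r)N\rfloor+1.
\]
A green node is unhappy exactly when it has at least $k_g$ red neighbours, and a red node exactly when it has at least $k_r$ green neighbours.

We use the usual graphical construction of a monotone spin system. Each node receives \emph{green marks} and \emph{red marks} at the times of independent Poisson processes of rate $1$. A green mark is \emph{effective} if the node has at least $k_r$ green neighbours, and a red mark if it has at least $k_g$ red neighbours. An effective mark gives the node its colour, and other marks do nothing. Every unhappy node then changes at rate $1$, so the successive configurations follow the incremental dynamic. We order the colours by red $<$ green.

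The first observation is that an advantage in tolerance compensates for arbitrary behaviour on a sparse set of nodes.

\begin{lem}\label{lem:compare}
Let $X$ and $X'$ be processes with thresholds $(k_g,k_r)$ and $(k_g',k_r')$, where $k_g'\le k_g-m$ and $k_r'\ge k_r+m$ for some $m\ge0$. Let $S$ be a set with at most $m$ nodes in each neighbourhood. Suppose that outside $S$ the two processes have the same marks and $X_0\ge X_0'$. Then $X_t\ge X_t'$ outside $S$ for all $t$.
\end{lem}

\begin{proof}
Suppose that the inequality holds just before a mark at $x\notin S$. At most $m$ neighbours of $x$ are green in $X'$ and red in $X$. So a green mark which is effective in $X'$ is effective in $X$, and a red mark which is effective in $X$ is effective in $X'$. The inequality is therefore preserved.
\end{proof}

The second ingredient is an isoperimetric inequality. Its proof adapts the Chebyshev polynomial method for bounding distances in graphs \cite{CFM}. Dimension-free concentration for supremum distances was studied by Bobkov and Houdr\'e \cite{BH}.

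\begin{lem}\label{lem:iso}
Consider a product of finitely many probability spaces, with its coordinates partitioned into groups of size at most $L$, where $L\ge2$. Let $q\ge0$ be an integer. Let $\mathcal A,\mathcal B$ be events such that any $\omega\in\mathcal A$ and $\omega'\in\mathcal B$ differ in more than $q$ coordinates of some group. Then
\[
\sqrt{\PP(\mathcal A)\PP(\mathcal B)}\le2e^{-2q/\sqrt L}.
\]
\end{lem}

\begin{proof}
Let $E_x$ be the operator on square-integrable functions which averages over coordinate $x$, and let $E_S=\prod_{x\in S}E_x$. These are commuting orthogonal projections. The inner product $\langle1_{\mathcal A},E_S1_{\mathcal B}\rangle$ is the probability that a random point lies in $\mathcal A$, and lies in $\mathcal B$ after its coordinates in $S$ are resampled. It vanishes if $S$ has at most $q$ elements in each group.

Let $T_q$ be the Chebyshev polynomial of degree $q$, and put
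\[
\gamma=1\Big/T_q\Big(\frac{L+1}{L-1}\Big),\qquad p(t)=\gamma\,T_q\Big(\frac{L+1-2t}{L-1}\Big).
\]
Then $p(0)=1$ and $|p|\le\gamma\le1$ on $[1,L]$. Moreover
\[
\gamma\le2\Big(\frac{\sqrt L-1}{\sqrt L+1}\Big)^q\le2e^{-2q/\sqrt L}.
\]
Define $Q=\prod_Ip\big(\sum_{x\in I}(1-E_x)\big)$, the product being over the groups $I$. Expanding, $Q$ is a linear combination of operators $E_S$ for which $S$ has at most $q$ elements in each group. Thus $\langle1_{\mathcal A},Q1_{\mathcal B}\rangle=0$.

The joint eigenspaces of the $E_x$ are indexed by sets $V$ of coordinates, with $1-E_x$ acting as $1$ for $x\in V$ and as $0$ otherwise. The constants correspond to $V=\emptyset$. On the eigenspace of $V$, the operator $Q$ multiplies by $\prod_Ip(|V\cap I|)$. So $Q$ fixes the constants and has norm at most $\gamma$ on their orthogonal complement. Hence
\[
0=\langle1_{\mathcal A},Q1_{\mathcal B}\rangle\ge\PP(\mathcal A)\PP(\mathcal B)-\gamma\sqrt{\PP(\mathcal A)\PP(\mathcal B)}.\qedhere
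\]
\end{proof}

\begin{prop}\label{prop:fair}
Let $\rho=\frac12$ and $\frac12<\tau_g<\tau_r$. There is $c>0$ such that, for all large $w$ and every $n\ge N$, the ring becomes entirely red with probability at most $2e^{-c\sqrt w}$.
\end{prop}

\begin{proof}
Let $\omega_x$ consist of the initial colour and all the marks of node $x$. These coordinates are independent. Let $X(\omega)$ be the process with thresholds $(k_g,k_r)$, and $X'(\omega)$ the process with the two thresholds exchanged. Let $\mathcal A$ be the event that $X$ becomes entirely red, and $\mathcal B$ the event that $X'$ becomes entirely green. (We exclude from both the null event that two marks coincide.) Exchanging the colours of all nodes and marks shows that $\PP(\mathcal A)=\PP(\mathcal B)$.

Put $m=k_g-k_r=(\tau_r-\tau_g)N+O(1)$ and $q=\lfloor m/2\rfloor$. Partition the ring into arcs of between $N$ and $2N$ nodes, so that each neighbourhood meets at most two arcs. Suppose that $\omega\in\mathcal A$ and $\omega'\in\mathcal B$ differ only on a set $S$ with at most $q$ nodes in each arc. By Lemma \ref{lem:compare}, $X_t(\omega)\ge X_t'(\omega')$ outside $S$ for all $t$. This is false for large $t$, since $S$ is not the whole ring and monochrome rings never change. So Lemma \ref{lem:iso} applies with $L=2N$, and gives $\PP(\mathcal A)\le2e^{-2q/\sqrt{2N}}$.
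\end{proof}

\section{Growth and Forgetting: the incremental dynamic for all $\rho$}\label{sec:forget}

It remains to show that the initial proportions do not matter. We compare with independently updated nodes and with oriented percolation, in the manner of Durrett's coexistence argument \cite{D92}. Two cases are treated together:
\[
\text{Case A: }\tau_g<\tfrac34\text{ and }\tau_g<\tau_r;\qquad\qquad\text{Case B: }\tau_g,\tau_r>\tfrac34.
\]
In Case A we have $2(1-\tau_g)\in(\frac12,1)$, so we can fix $\delta\in(0,1)$ with
\begin{equation}\label{eq:delta}
2(1-\tau_r)<1-\delta/2<2(1-\tau_g).
\end{equation}
We put $d=\lfloor\delta w\rfloor$.

Let $F$ be the \emph{free process}, which uses the same marks but treats them all as effective. Its initial colours alternate along $1,\dots,n$. Say that $F$ is \emph{balanced} on an interval if, in each subinterval $J$ with $|J|\le w$, its number of green nodes is within $w^{2/3}$ of $|J|/2$.

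\begin{defin}
Let $I$ be an interval with $2w\le|I|\le6w$. In Case A, $I$ is \emph{secure} for a process $X$ at time $t$ if $X_t$ is green on $I$ and $X_t\ge F_t$ on the $d$ nodes to either side of $I$. In Case B, it is secure if $X_t=F_t$ on $I$.
\end{defin}

A subinterval of a secure interval is secure, provided that it has at least $2w$ nodes. If $I$ is secure for two processes, they agree on $I$.

\begin{lem}\label{lem:grow}
Let $w$ be large. Suppose that $I$ is secure at time $t$, that $|I|\le6w-2$, and that throughout $[t,t']$ the free process is balanced on the nodes within distance $w$ of $I$. Then $I$ is secure throughout $[t,t']$. If each of those nodes receives a green mark during $(t,t']$, then the interval obtained by adding a node at each end of $I$ is secure at time $t'$.
\end{lem}

\begin{proof}
In Case B, each node in or adjacent to $I$ has $w$ consecutive nodes of $I$ among its neighbours. While $I$ is secure, it therefore has at least $w/2-w^{2/3}\ge\max\{k_g,k_r\}$ neighbours of each colour. All its marks are effective, and both assertions follow.

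In Case A, let $y$ be the right end of $I$; the left end is treated in the same way. While $I$ is secure, $(y,y+d]$ contains at least $d/2-w^{2/3}$ green nodes. No node of $I$ has neighbours beyond both ends of $I$. So by \eqref{eq:delta}, each node of $I\cup\{y+1\}$ has at most
\[
w-d/2+w^{2/3}+1<k_g
\]
red neighbours, and red marks there are ineffective.

A node of $(y,y+d+1]$ has as neighbours the last $w-d$ nodes of $I$, and all nodes of $(y,y+d]$ other than itself. By \eqref{eq:delta} it has at least
\[
w-d/2-w^{2/3}-1\ge k_r
\]
green neighbours, so green marks there are effective. At such a node the inequality $X\ge F$ holds after any green mark, and no later mark destroys it. Thus $I$ stays secure. After green marks at $y+1$ and $y+d+1$, the former stays green and the latter satisfies $X\ge F$, as required.
\end{proof}

\begin{prop}\label{prop:couple}
Assume Case A or Case B, and let $\eps>0$. For all large $w$ and all $n\ge20w$ the following holds. If $X$ and $X'$ use the same thresholds and marks, and start from any two configurations in which $(0,2w]$ is secure, then they eventually coincide with probability at least $1-\eps$.
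\end{prop}

\begin{proof}
Put $T=2w^2$, $I_i=(iw,(i+2)w]$ and $R_i=((i-3)w,(i+5)w]$. For $i\in\mathbb Z$ and $j\ge0$, call the site $(i,j)$ \emph{open} if:
\begin{itemize}
\item $F$ is balanced on $R_i$ throughout $[jT,(j+1)T]$;
\item every node of $R_i$ receives a green mark in each time slot $(jT+(l-1)w,jT+lw]$ for $1\le l\le2w$, and also for $l=0$ when $j\ge1$.
\end{itemize}
Suppose that $(i,j)$ is open and $I_i$ is secure at time $jT$. Applying Lemma \ref{lem:grow} once for each slot, we find that $I_i$ stays secure until time $(j+1)T$, when $((i-2)w,(i+4)w]$ is secure. In particular, $I_{i'}$ is then secure for $|i'-i|\le2$.

\emph{Sites are likely to be open.} The second condition fails with probability at most $8w(2w+1)e^{-w}$. At a fixed time the colours in $F$ are independent, and the expected number of green nodes in an interval $J$ is within $1$ of $|J|/2$. By Hoeffding's inequality, the probability that some $J\subseteq R_i$ with $|J|\le w$ deviates from $|J|/2$ by more than $w^{2/3}-1$ is at most $8w^2e^{-w^{1/3}}$. If balance fails, such a deviation occurs either at time $jT$ or just before a mark in $R_i$. These marks arrive at rate $16w$, independently of the past. So balance fails with probability at most $(1+16wT)\,8w^2e^{-w^{1/3}}$. Both bounds tend to $0$.

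\emph{Open paths exist.} Let $H=\lceil n/(2w)\rceil$. Consider the sites with $0\le j\le H$ and $j\le i\le2j$, with steps $(1,1)$ and $(2,1)$. They form a copy of the first levels of the oriented square lattice.

Whether $(i,j)$ is open depends only on the marks in $R_i$ during $(jT-w,(j+1)T]$, because the marks in slot $0$ erase the earlier history of $F$ on $R_i$. The regions belonging to two sites are disjoint if $|j-j'|\ge2$. They are also disjoint if $|j-j'|\le1$ and $|i-i'|\ge8$: they cannot meet around the ring, since $|i-i'|\le H+1$ and $(H+9)w\le n$.

By the theorem of Liggett, Schonmann and Stacey \cite{LSS}, a random set of sites with a fixed range of dependence and marginals close enough to $1$ dominates independent percolation of any prescribed density less than $1$. For independent oriented percolation, the probability of an infinite open path from the origin tends to $1$ as the density does \cite[Section 10]{D84}. So for large $w$, with probability at least $1-\eps$, there are two open paths $(i_j,j)$ and $(i_j',j)$, for $0\le j\le H$, which start at $(0,0)$ and satisfy
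\[
i_{j+1}-i_j\in\{1,2\},\qquad i'_{j+1}-i'_j\in\{-1,-2\}.
\]

\emph{The processes agree between the paths.} Regard configurations as periodic configurations on $\mathbb Z$. We show by induction that $X$ and $X'$ agree on $U_j=(i_j'w,(i_j+2)w]$ at time $jT$. This holds for $j=0$. Throughout $[jT,(j+1)T]$, the end intervals $I_{i_j'}$ and $I_{i_j}$ of $U_j$ are secure for both processes, which therefore agree on them. Every other node of $U_j$ has its neighbourhood inside $U_j$, so agreement on $U_j$ persists. At time $(j+1)T$ the rest of $U_{j+1}$ lies in intervals secure for both processes. This completes the induction. Finally $|U_H|\ge2Hw\ge n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:incremental}]
Let $h(\xi)$ be the probability that the ring becomes entirely red, starting from the configuration $\xi$. It is invariant under rotation. By Lemma \ref{lem:finish}, the ring otherwise becomes entirely green. For fixed $w$ and $\rho$, any given word of colours occurs in the initial ring with probability tending to $1$ as $n\to\infty$.

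In Case A, suppose that $\xi$ contains $4w$ consecutive green nodes. After a rotation, $(0,2w]$ is secure. Applying Proposition \ref{prop:couple} with $X'$ entirely green gives $h(\xi)\le\eps$. This proves (i) for $\tau_g<\frac34$.

In Case B, Proposition \ref{prop:couple} gives $|h(\xi)-h(\xi')|\le\eps$ whenever $\xi$ and $\xi'$ both contain the word which $F_0$ displays on $(0,2w]$. Hence, for $n\gg w\gg0$, the probability of total red takeover is within $2\eps$ of its value at $\rho=\frac12$. If $\tau_g=\tau_r$, that value is $\frac12$ by symmetry, which proves (ii). If $\tau_g<\tau_r$, it tends to $0$ by Proposition \ref{prop:fair}, which proves (i) for $\tau_g>\frac34$.

Finally, if $\tau_g=\frac34<\tau_r$, raise $\tau_g$ to a value in $(\frac34,\tau_r)$. By Lemma \ref{lem:compare} with $m=0$, this cannot decrease the probability of total red takeover.
\end{proof}

\section{Perpetual Motion: the synchronous dynamic}\label{sec:sync}

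\begin{proof}[Proof of Theorem \ref{thm:synchronous}]
Let $j=\lfloor(w+1)/3\rfloor$. Consider the word consisting of $j$ green nodes, then $2j$ red nodes, then $j$ green nodes. Any two of its nodes with opposite colours are at distance at most $3j-1\le w$. So each has $2j$ neighbours of the opposite colour within the word.

If $2j>(1-\tau_g)N$, all these nodes are unhappy, whatever lies outside. They all change colour, and the same reasoning applies again. A ring containing the word therefore never finishes. The inequality holds for all large $w$ if $\tau_g>\frac23$. It also holds if $\tau_g=\frac23$ and $w\equiv2\pmod3$, since then $N=6j-1$. The word occurs with high probability, so total takeover fails whenever $\tau_g\ge\frac23$.

Now let $\frac12<\tau_g=\tau_r\le\frac23$. Write $k=k_g=k_r$ and $e=w+1-k$, which is positive for large $w$. From $3k\ge2w+2$ we get $2e\le k$. Suppose that an interval $I$ of $2w$ nodes is green, and that each of its \emph{flanks}, the $w$ nodes on either side, contains at least $e$ green nodes. We claim that this remains true at the next step.

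A node of $I$ has neighbours in only one flank. It thus has at most $w-e=k-1$ red neighbours, and stays green. Consider the right flank $(y,y+w]$. If its $i$th red node from the left is $y+p$, and $i\le e$, then this node has at least
\[
(w+1-p)+(p-i)\ge k
\]
green neighbours, and turns green. This suffices if the flank has at least $e$ red nodes. If it has fewer, they all turn green. In addition, a green node $y+p$ with $1\le p\le e$ then has at most $e-1+p<k$ red neighbours, and stays green. So the first $e$ nodes of the flank are green at the next step. The left flank is symmetric, and the claim follows.

Hence the middle $2w$ nodes of any run of $4w$ green nodes stay green forever, and the same is true for red. With high probability the initial ring contains runs of both kinds. By Lemma \ref{lem:finish} the process then never finishes.

In the remaining case $\tau_g<\min\{\frac23,\tau_r\}$, total green takeover is \cite[Proposition 8.1]{BEL}.
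\end{proof}

The synchronous conjecture cannot be repaired by asking only that most nodes eventually stay green. If $\rho=\frac12$ and $\frac34<\tau_g\le\tau_r$, then with high probability a given interval of $w+1$ nodes contains at least $k_g$ nodes of each colour. All its nodes then change colour at every step.

\appendix

\section{Deferred proofs from Section \ref{sec:intro}}\label{app:finish}

\begin{proof}[Proof of Lemma \ref{lem:finish}]
(i) Let $x$ be a green node adjacent to a happy red node. Then $\N(x)$ contains at least $\tau_rN-1>(1-\tau_g)N$ red nodes. So $x$ is unhappy, and would be happy if red. This proves the first assertion.

From any configuration, change unhappy red nodes one at a time until none is left. Either the ring is now green, or all its red nodes are happy. In the latter case we may repeatedly change a green node adjacent to a red one, keeping all red nodes happy, until the ring is red. So an absorbing state is accessible from every state of this finite Markov chain.

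(ii) Take $A$ and $B$ as in Section \ref{sec:lambda}, and code green as $1$ and red as $0$. From the configuration $\xi$, node $x$ is green at the next step exactly when
\[
(B-A+1)\xi_x+\sum_{y\in\N(x)\setminus\{x\}}\xi_y\ge B.
\]
Goles and Olivos \cite{GO} proved that every orbit of a finite synchronous threshold network with symmetric weights has eventual period $1$ or $2$.

Suppose that distinct configurations $\xi,\xi'$ form a cycle, and put $z=\xi-\xi'$. Let $(Kz)_x=\sum_{y\in\N(x)}z_y$. Whenever $z_x\ne0$, the node $x$ is mobile in both configurations, so $z_x(Kz)_x<-(B-A)$. Thus $K$ has an eigenvalue below $-(B-A)$. Since $a\le\rho/2<b/2$, we have $b-a>\frac14$, and so $B-A>N/4$ for large $w$. But the eigenvalues of the circulant matrix $K$ are values of the Dirichlet kernel $\sin(N\theta)/\sin\theta$, whose minimum is $(-0.217\ldots+o(1))N$. This is a contradiction.
\end{proof}

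\section{Deferred proofs from Section \ref{sec:lambda}}\label{app:weak}

\begin{proof}[Proof of Proposition \ref{prop:weak}]
Fix an interval $J$ of $w+1$ nodes, and an order of peeling. Join two peeled nodes if they are neighbours, and call the connected components \emph{clusters}.

\emph{Clusters are short.} If an interval of $w+1$ nodes initially contains at least $A$ green nodes, they all lie in the core, and no cluster crosses the interval. Since $A\le\rho w+O(1)$, the central limit theorem shows that a given interval has this property with probability at least $\frac13$ for large $w$. Consider $w^2$ consecutive disjoint intervals on each side of $J$. Except on an event of probability at most $2(2/3)^{w^2}$, which we now discard, every cluster meeting $J$ lies within distance $2w^3$ of $J$.

Suppose that a cluster meets $J$. Let $\ell$ and $\ell'$ be its leftmost and rightmost nodes, and let $z$ be its first node to be peeled. No node of $\N(z)$ is peeled before $z$. No node of $\N(\ell)\cup\N(\ell')$ outside $[\ell,\ell']$ is peeled at all. Hence
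\begin{equation}\label{eq:three}
G_0(\N(z))<A,\quad G_0(\N(\ell)\setminus[\ell,\ell'])<A,\quad G_0(\N(\ell')\setminus[\ell,\ell'])<A.
\end{equation}
Since $a<\rho$, the first inequality has exponentially small probability for each of the $O(w^3)$ possible $z$. So with high probability $J$ contains no peeled node. This proves the second assertion of the proposition.

If $J$ is weak and contains no peeled node, then $G_0(J)<B-w$. By \eqref{eq:mu} and \eqref{eq:binomial}, this has probability at most $e^{-wD(2b-1)+o(w)}$. Otherwise a weak $J$ meets exactly one cluster, and besides \eqref{eq:three} we have
\begin{equation}\label{eq:four}
G_0(J\setminus[\ell,\ell'])<B-w.
\end{equation}
There are only polynomially many triples $\ell\le z\le\ell'$ to consider. It therefore suffices to show that \eqref{eq:three} and \eqref{eq:four} together have probability at most $e^{-w\Lambda+o(w)}$, uniformly over fixed triples for which $[\ell,\ell']$ meets $J$.

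We use the following consequence of compactness: if the right-hand sides of \eqref{eq:constraints} are increased by $O(1/w)$, the minimum of $\Phi$ is at least $\Lambda-o(1)$.

\emph{Case 1: $\ell'-\ell=sw$ with $s\le1$.} Consider the disjoint sets
\begin{align*}
Z_1&=[\ell,\ell'],&M&=[\ell'-w,\ell)\cup(\ell',\ell+w],\\
Z_4&=[z-w,\ell'-w)\cup(\ell+w,z+w],&Z_5&=[\ell-w,z-w)\cup(z+w,\ell'+w].
\end{align*}
We have $|Z_1|=sw+1$, $|Z_4|=|Z_5|=sw$ and $|M|=2(1-s)w$.

The interval $J$ contains at least $(1-s)w$ nodes of $M$. Indeed, if $J\supseteq Z_1$ then $J\setminus Z_1\subseteq M$, and otherwise $J$ contains one of the two halves of $M$. Fix a set $Z_2\subseteq J\cap M$ of $(1-s)w$ nodes, and let $Z_3=M\setminus Z_2$. Let $x_i$ be the initial proportion of green nodes in $Z_i$, with $x_i=0$ if $Z_i$ is empty.

As $\N(z)=Z_1\cup M\cup Z_4$, the first inequality of \eqref{eq:three} gives the first constraint of \eqref{eq:constraints}, up to $O(1/w)$. The other two inequalities of \eqref{eq:three} add up to
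\[
2G_0(M)+G_0(Z_4)+G_0(Z_5)<2A,
\]
which likewise gives the second constraint. The third follows from \eqref{eq:four}. By \eqref{eq:binomial}, each possible value of $(x_1,\dots,x_5)$ thus has probability at most $e^{-w\Phi}\le e^{-w\Lambda+o(w)}$. There are $O(w^5)$ such values.

\emph{Case 2: $\ell'-\ell>w$.} Let $P=[\ell-w,\ell)\cup(\ell',\ell'+w]$, so that $G_0(P)<2A$. Define $t$ by
\[
tw=|P\cap\N(z)|=\max\{0,w-(z-\ell)\}+\max\{0,w-(\ell'-z)\}.
\]
Since $\ell'-\ell>w$, we have $t\le1$. Let $y_1,y_2,y_3$ be the initial proportions of green nodes in $\N(z)\setminus P$, $\N(z)\cap P$ and $P\setminus\N(z)$. Up to $O(1/w)$,
\[
(2-t)y_1+ty_2\le2a,\qquad ty_2+(2-t)y_3\le4a.
\]
Set $s=1$, $x_1=y_1$, $x_5=y_3$, $x_2=x_3=0$ and $x_4=ty_2+(1-t)\min\{y_1,y_3\}$. These satisfy \eqref{eq:constraints} up to $O(1/w)$. Since $D$ is convex and non-negative,
\[
(2-t)D(y_1)+tD(y_2)+(2-t)D(y_3)\ \ge\ D(x_1)+D(x_4)+D(x_5)\ \ge\ \Lambda-o(1).
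\]
By \eqref{eq:binomial}, each of the $O(w^3)$ possible values of $(y_1,y_2,y_3)$ has probability at most $e^{-w\Lambda+o(w)}$. This completes the proof.
\end{proof}

\end{document}
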